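# Iterated weights in the linear sieve and gaps between almost primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda_R$ be the limit of the weighted linear sieve: a sequence of integers up to $D^\Lambda$ with level of distribution $D$ must contain integers with at most $R$ prime factors whenever $\Lambda<\Lambda_R$. We prove that $\Lambda_2\ge 1.972$, $\Lambda_3\ge 2.955$, and $\Lambda_R\ge R-0.055$ for every $R\ge2$. This improves the bounds of Greaves for all $R$. As an application, the squares of the gaps between consecutive integers up to $x$ with at most two prime factors have sum $O(x^{1.015})$.

*Mathematics Subject Classification*: 11N35, 11N36, 11N25.

**Contents**

§ 1. Introduction
§ 2. Preliminary lemmas
§ 3. Iterated weighted inequalities
§ 4. A functional equation for the loss
§ 5. The system of weights
§ 6. Proof of Theorem 1
§ 7. Proof of Theorem 2
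References

## § 1. Introduction

Write $\Omega(n)$ for the number of prime factors of $n$, counted with multiplicity, and call $n$ a $P_R$ if $\Omega(n)\le R$. The letter $p$ is reserved for primes, and $P(z):=\prod_{p<z}p$.

Let $\mathcal A=(a_n)$ be a finite sequence of non-negative numbers and put $|\mathcal A_d|:=\sum_{d\mid n}a_n$. For squarefree $d$ we write
$$|\mathcal A_d|=g(d)X+r_d,$$
where $X>0$ and $g$ is multiplicative with $0\le g(p)<1$. We assume that the sieve has dimension one, in the sense that $V(z):=\prod_{p<z}(1-g(p))$ satisfies
$$\Big|\frac{V(z_1)\log z_1}{V(z_2)\log z_2}-1\Big|\le\frac K{\log z_1}\qquad(2\le z_1\le z_2)\tag{1.1}$$
for some constant $K$.

Suppose that $\mathcal A$ is supported on $n\le D^\Lambda$, and that the remainders $r_d$ with $d\le D$ and the multiples of squares of large primes are negligible. The basic problem of the weighted sieve is to find how large $\Lambda$ can be if this information is to force the presence of a $P_R$ in $\mathcal A$. The supremum is denoted by $\Lambda_R$. Selberg's parity example gives $\Lambda_R\le R$ (see [7], Chapter 5).

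Weights were introduced by Kuhn [11]. The logarithmic weights of Ankeny & Onishi [1] and Richert [15] give $\Lambda_R\ge R-0.262$. Better values follow from the weights of Buchstab [2], as analysed by Laborde [12]. In 1982 Greaves [5] placed the logarithmic weights inside Rosser's sieve and obtained
$$\Lambda_R\ge R-0.12482\ldots\qquad(R\ge2);\tag{1.2}$$
see also Halberstam & Richert [8]. In 1986, with the help of Selberg's $\lambda^2$-method, he proved [6]
$$\Lambda_2\ge2-0.04456\ldots,\qquad\Lambda_3\ge3-0.07426\ldots,\qquad\Lambda_4\ge4-0.10397\ldots.\tag{1.3}$$
To our knowledge (1.2) and (1.3) have not been improved since. Better results are available for sequences about which more is known, for instance through the switching principle [13].

We improve these bounds for every $R$, with no additional information on the sequence. Put
$$\delta_2:=0.028,\qquad\delta_3:=0.045,\qquad\delta_R:=0.055\quad(R\ge4).$$

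**Theorem 1.** *For every $R\ge2$ we have $\Lambda_R\ge R-\delta_R$. More precisely, there are $c,\tau>0$, depending only on $R$, with the following property. If (1.1) holds, $D\ge D_0(R,K)$, and $\mathcal A$ is supported on $n\le D^{R-\delta_R}$, then*
$$\sum_{\substack{\Omega(n)\le R\\ (n,P(D^\tau))=1}}a_n\ \ge\ cXV(D)-\sum_{d\le D}\mu(d)^2|r_d|-\sum_{D^\tau\le p<D^{1-3\tau}}|\mathcal A_{p^2}|.$$

Thus the level $x^{0.5072}$ suffices to find a $P_2$ in a sequence of integers up to $x$, where (1.3) requires about $x^{0.5114}$. For $R\ge5$, the distance from the parity bound is reduced by more than half.

We use several ideas of Greaves [5]: the weighted sifting function of § 2, the shift of the weights of small primes, and an extra weight for integers free of prime factors below $D^{1/4}$. The difference lies in the truncation. Rosser's rule discards a non-negative term of Buchstab's iteration as soon as its sifting variable $s$ falls below 2. For the ordinary sifting function this costs nothing. For the weighted one, a term with $1<s<2$ has normalised size about $2\log s$ on the parity example.

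We cap the weight of each prime at half the remaining level. This allows us to keep these terms down to $s=5/4$ and to apply the weighted sieve inside them, at every depth. The total loss is governed by an integral equation and can be bounded in closed form, so no numerical integration is needed. The device of following the deviation from the extremal functions through Buchstab's identity also occurs in Chen's double sieve ([3], and [17], § 3).

Our second result concerns gaps. For the primes, the bound $\sum_{p_n\le x}(p_{n+1}-p_n)^2\ll x^{1+\varepsilon}$ is conjectured, and Stadlmann [16] obtained the exponent $1.23+\varepsilon$. Let $q_1<q_2<\cdots$ be the sequence of all $P_2$. For this sequence Mikawa [14] obtained the exponent $1.023$.

**Theorem 2.** *For $x\ge2$ we have*
$$\sum_{q_n\le x}(q_{n+1}-q_n)^2\ll x^{1.015}.$$

**Remark 1.** (i) We do not determine $\Lambda_R$, and we do not expect our constants to be optimal.

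(ii) We make no claim that our coefficients are well factorable. Results which depend on a bilinear form of the remainder are therefore not improved automatically.

## § 2. Preliminary lemmas

Fix $0<\tau\le1/100$. We measure primes on the scale of $D$, writing $t_p:=\log p/\log D$. Every $o(1)$ refers to $D\to\infty$ and is uniform once $\tau$ and $K$ are fixed.

Condition (1.1) implies $g(p)\ll1/\log p$, and hence
$$\sum_{a\le t_p<b}g(p)=\log(b/a)+o(1)\qquad(\tau\le a<b\le1).\tag{2.1}$$

Let $F$ and $f$ be the continuous functions of the linear sieve:
$$\begin{aligned}sF(s)&=2e^\gamma\quad(0<s\le3),& (sF(s))'&=f(s-1)\quad(s>3),\\ f(s)&=0\quad(s\le2),& (sf(s))'&=F(s-1)\quad(s>2).\end{aligned}$$
For $z>0$ put
$$E^+(\ell,z):=\frac{F(\ell/z)}{e^\gamma z}\quad(\ell>0),\qquad E^-(\ell,z):=\frac{f(\ell/z)}{e^\gamma z}\quad(\ell\in\mathbb R).$$
Then $E^+(\ell,z)=2/\ell$ for $\ell\le3z$, $E^-(\ell,z)=0$ for $\ell\le2z$, and $E^-(1,1/4)=2\log3$. Both functions are locally Lipschitz in $z$, and almost everywhere
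$$z\,\partial_zE^+(\ell,z)=-E^-(\ell-z,z),\qquad z\,\partial_zE^-(\ell,z)=-\mathbf 1_{\ell>2z}\,E^+(\ell-z,z).\tag{2.2}$$

Let $S(n,z):=1$ if $n$ has no prime factor with $t_p<z$, and $S(n,z):=0$ otherwise. The first lemma is the Rosser–Iwaniec sieve.

**Lemma 2.1.** *Let $\tau/3\le\ell\le1$ and $\tau\le z\le1$. There are numbers $\lambda_d^\pm\in[-1,1]$, independent of $g$ and supported on $d\mid P(D^z)$, $d\le D^\ell$, such that the sums $S^\pm_{\ell,z}(n):=\sum_{d\mid n}\lambda^\pm_d$ satisfy*
$$S^-_{\ell,z}(n)\le S(n,z)\le S^+_{\ell,z}(n).$$
*Moreover,*
$$\sum_d\lambda_d^+g(d)\le e^\gamma V(D)\{E^+(\ell,z)+o(1)\},\qquad\sum_d\lambda_d^-g(d)\ge e^\gamma V(D)\{E^-(\ell,z)+o(1)\}.$$

*Proof.* For $\ell\ge2z$ this is the linear sieve ([9]; [4], Theorem 11.12 and § 12.1), because $V(D^z)\sim V(D)/z$ by (1.1). For $\ell<2z$, take $S^-_{\ell,z}:=0$ and use the upper bound weights for the smaller sifting range $D^{\ell/2}$. $\square$

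We abbreviate $S^\pm_\ell:=S^\pm_{\ell,\tau}$.

For $z\ge\tau$, a real number $W$ and a function $v$ on $[\tau,\infty)$, define the weighted sifting function
$$J(n;z,W,v):=\begin{cases}W&\text{if no prime }p\mid n\text{ has }t_p<z,\\ v(t_p)&\text{if exactly one prime }p\mid n\text{ has }t_p<z,\text{ and }t_p\ge\tau,\\ 0&\text{otherwise.}\end{cases}$$
It satisfies an identity of Buchstab's type.

**Lemma 2.2.** *We have*
$$J(n;z,W,v)=W\,S(n,\tau)-\sum_{\substack{p\mid n\\ \tau\le t_p<z}}J(n;t_p,W-v(t_p),v).$$

*Proof.* All terms vanish if $S(n,\tau)=0$. Otherwise let $x_1<\dots<x_k$ be the values $t_p<z$ with $p\mid n$. The term of $x_1$ is $W-v(x_1)$, the term of $x_2$ is $v(x_1)$, and all later terms vanish. So the right side equals $W$, $v(x_1)$ or $0$ according as $k=0$, $k=1$ or $k\ge2$. $\square$

We shall use the weights
$$w(t):=t-\tau,\qquad w_c(t):=\min(t,c)-\tau\quad(c\ge\tau).$$
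The continuous counterparts of $J(n;z,W,w)$ are
$$\begin{aligned}\Phi^-(\ell,z,W)&:=WE^-(\ell,z)+\int_\tau^z\mathbf 1_{t<\ell-z}\,w(t)E^+(\ell-t,z)\frac{dt}t&&(\ell\in\mathbb R),\\ \Phi^+(\ell,z,W)&:=WE^+(\ell,z)+\int_\tau^zw(t)E^-(\ell-t,z)\frac{dt}t&&(\ell>0).\end{aligned}$$

**Lemma 2.3.** *Let $z\ge\tau$. Then*
$$\Phi^+(\ell,z,W)=WE^+(\ell,\tau)-\int_\tau^z\Phi^-(\ell-t,t,W-w(t))\frac{dt}t.\tag{2.3}$$
*If $z\le\ell/2$, then also*
$$\Phi^-(\ell,z,W)=WE^-(\ell,\tau)-\int_\tau^z\Phi^+(\ell-t,t,W-w(t))\frac{dt}t.\tag{2.4}$$
*If $z\ge\ell/2$, then*
$$\Phi^+(\ell,z,W)=\frac{2W}\ell,\qquad\Phi^-(\ell,z,W)=\Psi(\ell,z):=\int_0^{\ell-z}\frac{2(t-\tau)_+}{t(\ell-t)}\,dt,\tag{2.5}$$
*where $x_+:=\max(x,0)$, and $\Psi(\ell,z):=0$ for $\ell\le z$.*

*Proof.* Both (2.3) and (2.4) hold at $z=\tau$. By (2.2),
$$z\,\partial_z\Phi^+(\ell,z,W)=-(W-w(z))E^-(\ell-z,z)-\int_\tau^z\mathbf 1_{t<\ell-2z}\,w(t)E^+(\ell-z-t,z)\frac{dt}t.$$
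The right side is $-\Phi^-(\ell-z,z,W-w(z))$, which proves (2.3). When $z\le\ell/2$, the indicator in the definition of $\Phi^-(\ell,z,W)$ equals 1, and the same calculation proves (2.4). Finally (2.5) follows from the explicit values of $E^\pm$. $\square$

We note that, for $\ell>z>0$,
$$2\log\frac\ell z-\Psi(\ell,z)=\int_0^{\ell-z}\frac{2\min(t,\tau)}{t(\ell-t)}\,dt\ \ge0.\tag{2.6}$$

## § 3. Iterated weighted inequalities

In this section we construct minorants and majorants of level $D^\ell$ for $J$. For $\ell\le1$ and $\tau\le z\le1$, we distinguish three cases for the pair $(\ell,z)$:

- (a) $z\le\ell/2$;
- (b) $\ell/2<z\le4\ell/5$ and $\ell\ge2\tau$;
- (c) all other pairs.

Rosser's rule would discard the pairs in both (b) and (c).

In the following definitions, $\sum_t$ runs over the values $t=t_p$ with $p\mid n$ and $\tau\le t_p<z$. Put
$$J^-(n;\ell,z,W):=\begin{cases}WS^-_\ell(n)-\sum_tJ^+(n;\ell-t,t,W+2\tau-t)&\text{in case (a)},\\[2pt] (\ell-2\tau)S^-_\ell(n)-\sum_tJ^+\big(n;\ell-t,t,\max(\ell-t,\ell/2)\big)&\text{in case (b)},\\[2pt] 0&\text{in case (c)},\end{cases}\tag{3.1}$$
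and, for $\ell\ge\tau/3$,
$$J^+(n;\ell,z,c):=(c-\tau)S^+_\ell(n)-\sum_tJ^-(n;\ell-t,t,c-t).\tag{3.2}$$
In cases (a) and (b) we have $\ell-t>\ell/5\ge2\tau/5$, so the terms $J^+$ in (3.1) are defined. The recursion terminates, because each step lowers $\ell$ by at least $\tau$ and $J^-$ vanishes for $\ell<2\tau$.

**Proposition 1.** *We have*
$$J^-(n;\ell,z,W)\le J(n;z,W,w)\qquad\text{if }W\ge\max(0,\ell-2\tau),\tag{3.3}$$
$$J^+(n;\ell,z,c)\ge J(n;z,c-\tau,w_c)\qquad\text{if }c\ge\max(\tau,\ell).\tag{3.4}$$

*Proof.* We use induction on $\lfloor\ell/\tau\rfloor$. In case (c), (3.3) holds because $J(n;z,W,w)\ge0$.

For (3.4), Lemma 2.2 gives
$$J(n;z,c-\tau,w_c)=(c-\tau)S(n,\tau)-\sum_tJ(n;t,c-\min(t,c),w_c).$$
Every term of the sum is non-negative. It therefore majorises $J^-(n;\ell-t,t,c-t)$ when $(\ell-t,t)$ is in case (c). In the other cases $t<\ell-t<c$. The term is then $J(n;t,c-t,w)$, with $c-t\ge\ell-t>0$, and (3.3) applies. This proves (3.4).

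In case (a), apply Lemma 2.2 to $J(n;z,W,w)$. For each $t$ put $c':=W+2\tau-t$, so that $c'\ge\ell-t>t\ge\tau$. The term of $t$ equals $J(n;t,c'-\tau,w_{c'})$, and (3.4) gives (3.3).

In case (b) we first lower the weights:
$$J(n;z,W,w)\ge J(n;z,\ell-2\tau,w_{\ell/2}).$$
Apply Lemma 2.2 to the right side, and put $c':=\max(\ell-t,\ell/2)$. Then $c'\ge\max(\tau,\ell-t)$ and
$$\ell-2\tau-w_{\ell/2}(t)=c'-\tau.$$
Also $w_{\ell/2}=w_{c'}$ on $[\tau,t)$: both equal $w$ there if $t\le\ell/2$, and $c'=\ell/2$ otherwise. So the term of $t$ is again $J(n;t,c'-\tau,w_{c'})$, and (3.4) gives (3.3). $\square$

## § 4. A functional equation for the loss

Define $j^-(\ell,z,W)$ and $j^+(\ell,z,c)$ by the recursion (3.1)–(3.2), with $S^\pm_\ell(n)$ replaced by $E^\pm(\ell,\tau)$ and $\sum_t$ replaced by $\int_\tau^z dt/t$. These are the main terms of $J^-$ and $J^+$. We shall compare them with $\Phi^-$ and $\Phi^+$.

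For a measurable function $\varphi\ge0$ vanishing on $(-\infty,1]$, and for $s\ge1$, put
$$(T\varphi)(s):=\iint_{0<t_2<t_1<1/s}\varphi\Big(\frac{1-t_1-t_2}{t_2}\Big)\frac{dt_1\,dt_2}{t_1t_2}.$$
Substitute $t_2=(1-t_1)/(u+1)$. The condition $t_2<t_1$ becomes $t_1>1/(u+2)$, and so
$$(T\varphi)(s)=\int_1^\infty\varphi(u)\Big(\log\frac{u+2}s\Big)_+\frac{du}{u+1}.\tag{4.1}$$
Let
$$L_0(s):=\begin{cases}2\log s&(1<s<5/4),\\ 2\log s-\log(4s-4)&(5/4\le s<2),\\ 0&\text{otherwise.}\end{cases}$$
This function is non-negative, since $s^2\ge4s-4$.

**Lemma 4.1.** *There is a bounded function $L\ge0$, vanishing on $(-\infty,1]$, such that*
$$L(s)=L_0(s)+\mathbf 1_{s\ge5/4}\,(TL)(s)\tag{4.2}$$
*and $M:=(TL)(1)<0.1114$.*

*Proof.* Put $b:=5/4$ and $L_{k+1}:=L_0+\mathbf 1_{s\ge b}\,TL_k$. The functions $L_k$ increase with $k$, and each is bounded and has compact support. Write $I_k:=\int L_k(s)\,ds$ and $M_k:=(TL_k)(1)$. We have
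$$I_0=(4\log2-2)-(2\log2-\tfrac34)=2\log2-\tfrac54<0.136295.$$

Let $a:=1-b+b\log b=0.028929\ldots$. For $u\ge1$,
$$\int_b^{u+2}\log\frac{u+2}s\,ds=u+1+a-b\log(u+2)\le u+1-\Big(b-\frac a{\log3}\Big)\log(u+2).$$
Integrating (4.1) over $s\ge b$, we obtain
$$I_{k+1}\le I_0+I_k-\Big(b-\frac a{\log3}\Big)M_k.$$
Since $I_{k+1}\ge I_k$ and $b-a/\log3>1.22366$, it follows that
$$M_k<0.136295/1.22366<0.11139.$$
Moreover $L_{k+1}\le L_0+M_k$. By monotone convergence, $L:=\lim L_k$ has the required properties. $\square$

**Proposition 2.** *For all real $W$ and $c$ we have*
$$j^-(\ell,z,W)\ge\Phi^-(\ell,z,W)-L(\ell/z),\tag{4.3}$$
$$j^+(\ell,z,c)\le\Phi^+(\ell,z,c-\tau)+\int_0^zL\Big(\frac{\ell-t}t\Big)\frac{dt}t.\tag{4.4}$$

*Proof.* Put $s:=\ell/z$. In case (c) we have $z>\ell/2$, so $\Phi^-(\ell,z,W)=\Psi(\ell,z)$. This vanishes if $s\le1$ or $\ell<2\tau$. Otherwise $1<s<5/4$, and $\Psi(\ell,z)\le2\log s=L(s)$ by (2.6). Hence (4.3) holds in case (c).

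For the rest we use induction on $\lfloor\ell/\tau\rfloor$. Inserting (4.3) in the recursion for $j^+$ and using (2.3) gives (4.4).

When (4.4) is inserted in the recursion for $j^-$, the terms containing $L$ contribute at most
$$\iint_{0<t_2<t_1<z}L\Big(\frac{\ell-t_1-t_2}{t_2}\Big)\frac{dt_1\,dt_2}{t_1t_2}=(TL)(s).$$
In case (a), the other terms add up to $\Phi^-(\ell,z,W)$ by (2.4). Since $(TL)(s)=L(s)$ for $s\ge2$, this gives (4.3).

In case (b), use (2.4) for the range $t\le\ell/2$ and (2.5) for the range $t>\ell/2$. We get
$$j^-(\ell,z,W)\ge\Psi(\ell,\ell/2)-\int_{\ell/2}^z\frac{\ell-2\tau}{t(\ell-t)}\,dt-(TL)(s).$$
Now $\Phi^-(\ell,z,W)=\Psi(\ell,z)$. Replacing $t$ by $\ell-t$ in the last integral, we find
$$\begin{aligned}\Phi^-(\ell,z,W)-j^-(\ell,z,W)&\le\int_{\ell-z}^{\ell/2}\frac{\ell-2\tau-2(t-\tau)_+}{t(\ell-t)}\,dt+(TL)(s)\\ &\le\int_{\ell-z}^{\ell/2}\frac{\ell-2t}{t(\ell-t)}\,dt+(TL)(s)\\ &=\log\frac{s^2}{4s-4}+(TL)(s).\end{aligned}$$
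By (4.2) this equals $L(s)$. $\square$

## § 5. The system of weights

Let $0\le\nu\le1/10$ and $U:=1-3\tau$. For a pair $(t_1,t_2)$ we write, throughout this section,
$$\ell:=1-t_1-t_2,\qquad u:=\ell/t_2.$$
Define
$$\mathcal T:=\{(t_1,t_2):\tau\le t_2<t_1<U\},\qquad\mathcal P:=\{(t_1,t_2)\in\mathcal T:\ell\ge2\tau,\ u\ge5/4\}.$$
Thus $\mathcal P$ consists of the pairs for which $(\ell,t_2)$ is in case (a) or (b). A pair of $\mathcal P$ remains in $\mathcal P$ if its coordinates are decreased within $\mathcal T$.

On $\mathcal P$ put
$$\xi(t_1,t_2):=1-\mathbf 1_{t_2\ge1/4}\,\frac\nu{\ell-2\tau}.$$
If $t_2\ge1/4$ then $\ell\ge5/16$, so $0<\xi\le1$. Our weight is
$$\begin{aligned}\rho(n):={}&(1-4\tau)S_1^-(n)-\sum_{\tau\le t_1<U}(U-t_1)S^+_{1-t_1}(n)\\ &+\sum_{(t_1,t_2)\in\mathcal P}\xi(t_1,t_2)\,J^-(n;\ell,t_2,\ell-2\tau)+\nu S^-_{1,1/4}(n),\end{aligned}\tag{5.1}$$
where $t_1,t_2$ run over the values $t_p$ with $p\mid n$.

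**Proposition 3.** *We have $\rho(n)\le2$ for all $n$. If $\rho(n)>0$, then $(n,P(D^\tau))=1$ and*
$$\sum_{p\mid n,\ t_p<U}(U-t_p)<U-\tau+\nu.\tag{5.2}$$

*Proof.* By Lemma 2.1 and Proposition 1, $\rho(n)$ is at most
$$\rho^*(n):=\Big(1-4\tau-\sum_{\tau\le t_1<U}(U-t_1)\Big)S(n,\tau)+\sum_{\mathcal P}\xi\,J(n;t_2,\ell-2\tau,w)+\nu S(n,\tfrac14).$$
This vanishes if $S(n,\tau)=0$. Suppose that $S(n,\tau)=1$, and let $x_1<\dots<x_k$ be the values $t_p<U$ with $p\mid n$.

If no pair $(x_i,x_j)$ lies in $\mathcal P$, then
$$\rho^*(n)\le U-\tau+\nu-\sum_i(U-x_i),$$
and the assertions follow.

Otherwise $(x_2,x_1)\in\mathcal P$, and we show that $\rho^*(n)\le0$. The terms not involving $x_3,\dots,x_k$ add up to
$$1-4\tau-(U-x_1)-(U-x_2)+\xi(x_2,x_1)(1-x_1-x_2-2\tau)+\nu\mathbf 1_{x_1\ge1/4}=0.$$
For each $i\ge3$ there remain the term $-(U-x_i)$ and the pairs $(x_i,x_j)$ with $j<i$. The pairs with $j\ge3$ contribute nothing, by the definition of $J$. If $(x_i,x_1)\notin\mathcal P$, then $(x_i,x_2)\notin\mathcal P$ too. If $(x_i,x_1)\in\mathcal P$, the pairs with $j=1,2$ contribute at most
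$$(1-x_i-x_1-2\tau)+(x_1-\tau)=U-x_i.$$
So the total for each $i\ge3$ is at most zero. $\square$

Put $h(x):=-x\log x-(1-x)\log(1-x)$, and
$$\sigma(\tau):=\frac{2\tau}9Y^2+\frac{8\tau}{27}(Y-1),\qquad Y:=\log\frac2{27\tau}.$$
Since $\tau\le1/100$, we have $Y>1$ and $\sigma(\tau)>0$.

**Proposition 4.** *We have $\rho(n)=\sum_{d\mid n}\lambda_d$, where the $\lambda_d$ are independent of $g$, are supported on squarefree $d\le D$, and satisfy $|\lambda_d|\le2$. Moreover*
$$\sum_d\lambda_dg(d)\ge e^\gamma V(D)\{G(\tau,\nu)+o(1)\},$$
*where*
$$G(\tau,\nu):=2h(3\tau)-2h(\tau)+\sigma(\tau)+2.045\,\nu-0.1114.$$

*Proof.* We divide the argument into five steps.

1° *Passage to integrals.* Unfolding (3.1) and (3.2), we can write $\rho(n)-\nu S^-_{1,1/4}(n)$ as
$$\sum_{0\le k\le1/\tau}(-1)^k\sum_{\substack{p_1>\dots>p_k\ge D^\tau\\ p_1\cdots p_k\mid n}}\varphi_k(t_{p_1},\dots,t_{p_k})\,S^{\epsilon_k}_{1-t_{p_1}-\dots-t_{p_k}}(n).$$
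Here $\epsilon_k$ is $-$ for even $k$ and $+$ for odd $k$. Each $\varphi_k$ is piecewise continuous on finitely many polytopes, and vanishes unless $1-t_{p_1}-\dots-t_{p_k}\ge\tau/3$.

We have $0\le\varphi_k\le1$. Indeed, the proof of Proposition 1 shows that the hypotheses of (3.3) and (3.4) hold for every term that is not discarded. Hence the successive coefficients $W$, $\ell-2\tau$ and $c-\tau$ are non-negative and do not increase along the recursion.

The sums $S^\pm_\ell$ involve only primes below $D^\tau$, so any $d$ arises from at most one tuple $(p_1,\dots,p_k)$. This gives the stated properties of $\lambda_d$.

Now apply Lemma 2.1 to every term, and use (2.1) to replace the sums over primes by integrals. We obtain $\sum\lambda_dg(d)\ge e^\gamma V(D)\{G_1+o(1)\}$, where
$$\begin{aligned}G_1:={}&(1-4\tau)E^-(1,\tau)-\int_\tau^U(U-t)E^+(1-t,\tau)\frac{dt}t\\ &+\iint_{\mathcal P}\xi\,j^-(\ell,t_2,\ell-2\tau)\frac{dt_1\,dt_2}{t_1t_2}+2\nu\log3.\end{aligned}$$
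It remains to prove that $G_1\ge G(\tau,\nu)$.

2° *The main term without loss.* Let $G_0$ be the sum of the first two terms of $G_1$ and
$$\iint_{\mathcal T}\Phi^-(\ell,t_2,\ell-2\tau)\frac{dt_1\,dt_2}{t_1t_2}.$$
By (2.3), and then by (2.4) and (2.5),
$$\begin{aligned}G_0&=(1-4\tau)E^-(1,\tau)-\int_\tau^U\Phi^+(1-t,t,U-t)\frac{dt}t\\ &=\int_\tau^{1/2}\frac{2(t-\tau)}{t(1-t)}\,dt-\int_{1/2}^U\frac{2(U-t)}{t(1-t)}\,dt.\end{aligned}$$
Replace $t$ by $1-t$ in the last integral. Since $\int_x^{1/2}\frac{t-x}{t(1-t)}\,dt=\log2-h(x)$, we get
$$G_0=2h(3\tau)-2h(\tau).\tag{5.3}$$

3° *The loss.* On $\mathcal P$, Proposition 2 gives
$$\Phi^--\xi j^-\le L(u)+(1-\xi)(\Phi^--L(u)).$$
On $\mathcal T\smallsetminus\mathcal P$ we have $\Phi^-=\Psi(\ell,t_2)$, which vanishes unless $1<u<5/4$. In this range $L(u)=2\log u$. The functions $L$ and $\Psi$ are non-negative, and the integral of $L(u)/(t_1t_2)$ over $0<t_2<t_1<1$ is $M$. Therefore
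$$G_1\ge G_0+2\nu\log3-M+\Delta_1-\Delta_2,\tag{5.4}$$
where
$$\Delta_1:=\iint_{\substack{0<t_2<t_1\\ 1<u<5/4}}\{2\log u-\Psi(\ell,t_2)\}\frac{dt_1\,dt_2}{t_1t_2},$$
$$\Delta_2:=\iint_{\mathcal P,\ t_2\ge1/4}\frac\nu{\ell-2\tau}\{\Phi^--L(u)\}\frac{dt_1\,dt_2}{t_1t_2}.$$

4° *Lower bound for $\Delta_1$.* By (2.6), the expression in braces is at least $2\psi(\ell-t_2)/\ell$, where
$$\psi(x):=\int_0^x\min(1,\tau/t)\,dt\ge\max\{0,\ \tau\log(ex/\tau)\}.$$
Put $t_1=1-v$ and $t_2=v(1-y)/2$. Then $\ell=v(1+y)/2$ and $\ell-t_2=vy$. The region of integration contains the rectangle $9\tau\le v\le2/3$, $0<y<1/9$. We have $|dt_2/t_2|=dy/(1-y)$ and $2/(\ell(1-y))\ge4/v$. Hence
$$\Delta_1\ge\int_{9\tau}^{2/3}\frac4{v(1-v)}\int_0^{1/9}\psi(vy)\,dy\,dv\ge\frac{4\tau}9\int_{9\tau}^{2/3}\Big(\frac1v+1\Big)\log\frac v{9\tau}\,dv.$$
The last integral equals $\frac12Y^2+\frac23(Y-1)+9\tau$. Thus
$$\Delta_1\ge\sigma(\tau).\tag{5.5}$$

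5° *Upper bound for $\Delta_2$.* In this region $5/4\le u<2$. By (2.5), (2.6) and (4.2),
$$\Phi^--L(u)\le2\log u-L_0(u)=\log(4u-4).$$
Also $\ell\ge5/16$ and $\tau\le1/100$ give $1/(\ell-2\tau)\le1.07/\ell$. Substitute $t_1=1-(u+1)t_2$. Then
$$\begin{aligned}\Delta_2&\le1.07\,\nu\int_{5/4}^2\frac{\log(4u-4)}u\int_{1/4}^{1/(u+2)}\frac{dt_2}{t_2(1-(u+1)t_2)}\,du\\ &=1.07\,\nu\int_{5/4}^2\frac{\log(4u-4)\log(3-u)}u\,du.\end{aligned}$$
Since $\log(3-u)/u\le\frac45(2-u)$ in this range,
$$\Delta_2\le0.856\,\nu\int_{1/4}^1(1-x)\log(4x)\,dx=0.856\Big(\log2-\frac{33}{64}\Big)\nu\le0.152\,\nu.\tag{5.6}$$

Finally $2\log3-0.152>2.045$, and $M<0.1114$ by Lemma 4.1. So (5.3)–(5.6) give $G_1\ge G(\tau,\nu)$. $\square$

## § 6. Proof of Theorem 1

We choose the parameters as follows.

**Table 1.** Values of $\tau$ and $\nu$

| $R$ | $\tau$ | $\nu$ | $(3R-1)\tau+\nu$ |
|---|---|---|---|
| $2$ | $0.0056$ | $0$ | $0.028$ |
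| $3$ | $0.0056$ | $0$ | $0.0448$ |
| $\ge4$ | $10^{-4}/R$ | $0.0547$ | $<0.055$ |

For $\tau=0.0056$ we have
$$h(3\tau)>0.08530,\qquad h(\tau)<0.03463,\qquad Y>2.58,\qquad\sigma(\tau)>0.0109.$$
Hence in the first two rows
$$G(\tau,\nu)>0.10134+0.0109-0.1114>0.$$
In the last row $h(3\tau)>h(\tau)$ and $\sigma(\tau)>0$, so
$$G(\tau,\nu)>2.045\times0.0547-0.1114>0.$$
By Proposition 4 there is therefore $c=c(R)>0$ such that, for $D\ge D_0(R,K)$,
$$\sum_d\lambda_dg(d)\ge2cV(D).\tag{6.1}$$

By the last column of the table,
$$R-\delta_R\le R-(3R-1)\tau-\nu=RU+\tau-\nu.$$
Suppose that $n\le D^{R-\delta_R}$, that $\rho(n)>0$, and that $p^2\nmid n$ for all $D^\tau\le p<D^U$. By Proposition 3, $n$ has no prime factor below $D^\tau$, and
$$U\Omega(n)-\frac{\log n}{\log D}=\sum_{p^a\|n}a(U-t_p)\le\sum_{p\mid n,\ t_p<U}(U-t_p)<U-\tau+\nu.$$
Thus $U\Omega(n)<(R+1)U$, that is, $\Omega(n)\le R$. Since $\rho\le2$, we conclude that every $n\le D^{R-\delta_R}$ satisfies
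$$\tfrac12\rho(n)\le\mathbf 1_{\Omega(n)\le R}\,S(n,\tau)+\sum_{D^\tau\le p<D^U}\mathbf 1_{p^2\mid n}.\tag{6.2}$$

On the other hand, (6.1) and $|\lambda_d|\le2$ give
$$\tfrac12\sum_na_n\rho(n)=\tfrac12\sum_d\lambda_d\{g(d)X+r_d\}\ge cXV(D)-\sum_{d\le D}\mu(d)^2|r_d|.$$
Multiplying (6.2) by $a_n$ and summing over $n$ proves Theorem 1. $\square$

## § 7. Proof of Theorem 2

We may assume that $x$ is a large integer. Put $\mathcal L:=\log x$ and $D:=(4x)^{1/1.972}$, so that $x\le D^2\ll x^{1.0142}$. Let $\rho$ be the weight of § 6 for $R=2$. By (6.1) with $g(d)=1/d$,
$$\kappa:=\sum_d\lambda_d/d\gg1/\mathcal L.$$

For an integer $1\le y\le x$, let $N(y)$ be the number of positive integers $m\le2x$ for which $(m,m+y]$ contains no $P_2$. We shall show that
$$N(y)\ll D^2\mathcal L^5/y.\tag{7.1}$$

1° *The variance of $\rho$.* Put
$$Q(m):=\sum_{m<n\le m+y}\rho(n)-\kappa y.$$
Write $e(\theta):=e^{2\pi i\theta}$. Detecting the condition $d\mid n$ by additive characters, we obtain
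$$Q(m)=\sum_{2\le q\le D}c_q\sum_{\substack{a\bmod q\\ (a,q)=1}}B(a/q)\,e(am/q),$$
where
$$c_q:=\sum_{q\mid d}\frac{\lambda_d}d\ll\frac{\mathcal L}q,\qquad B(\theta):=\sum_{1\le k\le y}e(k\theta)\ll\min\Big(y,\frac1{\|\theta\|}\Big).$$
We have $\sum_{0<a<q}|B(a/q)|^2\ll qy$.

The dual form of the large sieve ([10], Chapter 7) states that
$$\sum_{m\le2x}\Big|\sum_\theta b_\theta\,e(m\theta)\Big|^2\le(2x+D^2)\sum_\theta|b_\theta|^2,$$
where $\theta$ runs over the reduced fractions modulo 1 with denominator at most $D$. It yields
$$\sum_{m\le2x}|Q(m)|^2\ll D^2y\mathcal L^3.\tag{7.2}$$

2° *Multiples of squares.* Let $Z(m)$ be the number of pairs $(n,p)$ with $m<n\le m+y$, $D^\tau\le p<D$ and $p^2\mid n$. The primes $p\le\sqrt y$ contribute $O(yD^{-\tau})$, which is at most $\kappa y/8$. Let $Z_1(m)$ be the contribution of the primes $p>\sqrt y$.

Split the latter primes into $O(\mathcal L)$ blocks $(P,2P]$. A block contributes at most $2P$ to each $Z_1(m)$, and $O(xy/P)$ to $\sum_{m\le2x}Z_1(m)$. So the sum over $m$ of the squares of its contributions is $O(xy)$. By Cauchy's inequality,
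$$\sum_{m\le2x}Z_1(m)^2\ll xy\mathcal L^2.\tag{7.3}$$

3° *Conclusion.* If $(m,m+y]$ contains no $P_2$, then (6.2) gives $\kappa y+Q(m)\le2Z(m)$. Hence either $|Q(m)|\ge\kappa y/2$ or $Z_1(m)\ge\kappa y/8$. Now (7.1) follows from (7.2) and (7.3).

If $q_n\le x$, then $q_{n+1}\le2q_n\le2x$ by Bertrand's postulate. A gap with $2y<q_{n+1}-q_n\le4y$ supplies the $y$ values $m=q_n,\dots,q_n+y-1$ counted by $N(y)$, and different gaps supply different values. The squares of these gaps therefore have sum at most
$$16\,yN(y)\ll D^2\mathcal L^5.$$
We sum this over the powers of two $y\le x$. The gaps of length at most 2 contribute $O(x)$. Thus
$$\sum_{q_n\le x}(q_{n+1}-q_n)^2\ll D^2\mathcal L^6\ll x^{1.015},$$
which proves Theorem 2. $\square$

## References

[1] N.C. Ankeny & H. Onishi, The general sieve, *Acta Arith.* **10** (1964), 31–62.

[2] A.A. Buchstab, Combinatorial strengthening of the sieve method of Eratosthenes (in Russian), *Uspekhi Mat. Nauk* **22** (1967), no. 3, 199–226.

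[3] J.R. Chen, On the Goldbach's problem and the sieve methods, *Sci. Sinica* **21** (1978), 701–739.

[4] J. Friedlander & H. Iwaniec, *Opera de Cribro*, Amer. Math. Soc. Colloq. Publ. **57**, Providence, 2010.

[5] G. Greaves, A weighted sieve of Brun's type, *Acta Arith.* **40** (1982), 297–332.

[6] G. Greaves, The weighted linear sieve and Selberg's $\lambda^2$-method, *Acta Arith.* **47** (1986), 71–96.

[7] G. Greaves, *Sieves in Number Theory*, Springer, Berlin, 2001.

[8] H. Halberstam & H.-E. Richert, A weighted sieve of Greaves' type I, II, *Banach Center Publ.* **17** (1985), 155–182, 183–215.

[9] H. Iwaniec, Rosser's sieve, *Acta Arith.* **36** (1980), 171–202.

[10] H. Iwaniec & E. Kowalski, *Analytic Number Theory*, Amer. Math. Soc. Colloq. Publ. **53**, Providence, 2004.

[11] P. Kuhn, Zur Viggo Brun'schen Siebmethode I, *Norske Vid. Selsk. Forh.* **14** (1941), 145–148.

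[12] M. Laborde, Buchstab's sifting weights, *Mathematika* **26** (1979), 250–257.

[13] K. Matomäki & S. Zuniga-Alterman, Weighted sieves with switching, arXiv:2405.19063.

[14] H. Mikawa, The differences between consecutive almost-primes, *Tsukuba J. Math.* **11** (1987), 257–264.

[15] H.-E. Richert, Selberg's sieve with weights, *Mathematika* **16** (1969), 1–22.

[16] J. Stadlmann, On the mean square gap between primes, arXiv:2212.10867.

[17] J. Wu, Chen's double sieve, Goldbach's conjecture and the twin prime problem, *Acta Arith.* **114** (2004), 215–273.
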